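\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} {\itshape #2}\medskip}

\begin{document}

\title{Logarithmically Many Trees Approximate Every Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $n$-point metric space has $O(\log n)$ spanning trees such that, for each of the $2^n$ sets of terminals, at least half of the trees connect the terminals within a factor $O(\log n)$ of the optimal Steiner tree. The trees are found deterministically in polynomial time. The factor cannot be improved even with $\exp(\sqrt n/4)$ trees, and the number of trees is optimal up to a factor $O(\log\log n)$. More generally, $O(\log n/\log t)$ trees give the factor $O(t\log n)$, and this number is optimal for $t\ge(\log n)^{\Omega(1)}$.

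As a consequence we obtain copy tree embeddings whose cost approximation and copy number are both $O(\log n)$. The constructions of Haeupler, Hershkowitz and Zuzic achieve each of these bounds, but not the two together.

The proof adapts Bartal's deterministic Ramsey decomposition to weights that are carried by balls and are multiplied whenever a ball is split.
\end{abstract}

\section{Introduction}

Many algorithms for network design begin by replacing a metric space with a tree. A random tree can be chosen so that every distance grows by a factor $O(\log n)$ in expectation \cite{FRT04,B04}, and so does the cost of connecting any fixed set of terminals. This says nothing about terminals chosen after the tree is known. One remedy is to keep several trees, or one tree with several copies of each point, so that every set of terminals is served well somewhere.

How many trees or copies are needed? For pairs of terminals, metric Ramsey theory gives $O(\log n)$ trees with stretch $O(\log n)$ \cite{MN07,B21}. For arbitrary sets, a union bound over random trees needs order $n$ of them. Haeupler, Hershkowitz and Zuzic \cite{HHZ22} introduced copy tree embeddings to deal with adaptively chosen inputs and gave two constructions. One has $O(\log n)$ copies per point and loses a factor $O(\log^2 n)$ in cost. The other loses $O(\log n)$ and has $O(n\log n)$ copies per point. This left open whether both parameters can be logarithmic. We show that they can.

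\begin{itemize}
\item {\bf Ramsey Decomposition with Multiplicative Weights:} The decomposition of \cite{B21} cuts out a ball whose boundary shell has little weight compared with its core, at a rate governed by the heaviest ball. The shell is discarded to get Ramsey theorems, or duplicated to get multi-embeddings. We put the weights on small balls instead of points. A split ball continues on both sides of the cut, and its weight is the \emph{product} of the weights on the two sides. The core still pays for the shell. The result is an exponential-moment bound on the number of clusters that a ball meets, at all scales of one hierarchy.

\item {\bf Steiner Tree Covers:} We construct $O(\log n)$ trees that approximate all Steiner trees within $O(\log n)$, and a tradeoff for fewer trees. The union bound over sets is avoided by charging the cost of a set to small balls along its tour. Only polynomially many conditions on these balls are needed.

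\item {\bf Copy Tree Embeddings and Network Design:} Gluing the trees gives the copy tree embedding above. They also give $O(\log n)$ fixed orders that approximate every traveling salesman tour, and $O(\log n)$ fixed routings that approximate every single-sink buy-at-bulk instance, in both cases within $O(\log n)$.

\item {\bf Lower Bounds:} The stretch of our covers is optimal. Their size is optimal once the stretch is at least $\log^{1+\delta}n$. At stretch $O(\log n)$ a factor $\log\log n$ remains between our upper and lower bounds on the size.
\end{itemize}

\subsection{Related Work and Sources of the Method}

Jia et al.\ \cite{JLNRS05} introduced universal Steiner trees, in which a single tree serves all sets containing a fixed root. For metric spaces, Gupta, Hajiaghayi and R\"acke \cite{GHR06} obtained the ratio $O(\log^2 n)$; see \cite{BCFHHR23} for general graphs. Theorem~\ref{thm:root} matches this ratio with one tree and does not improve on it. Charikar et al.\ \cite{CCGGP98} showed that $O(n\log n)$ trees suffice to derandomize probabilistic tree embeddings. Multi-embeddings \cite{BM03,B21} have total size $n^{1+\delta}$ and distort paths by $O(\delta^{-1}\log n)$. Clan embeddings \cite{FL21} bound the number of copies of a point in expectation. Our bound on copies holds for every point, and concerns subtrees rather than walks.

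Besides \cite{B21}, the proof uses several known ideas. Telescoping local growth rates over the scales comes from \cite{FRT04,B04}. Truncated exponential radii with locally chosen rates are from \cite{ABN11}. At a single scale, an exponential tail for the number of clusters meeting a ball appears in Filtser's analysis \cite{F20} of the partitions of \cite{MPX13}. Our choice of radii is an instance of Raghavan's method of pessimistic estimators \cite{R88}. Random walks in expanders were used for lower bounds on universal Steiner trees in \cite{BCK11}. The new steps are the product weights across a whole hierarchy, and the averaging over scales that keeps the total loss at one logarithm.

\subsection{Preliminaries}

Throughout, $(X,d)$ is a metric space on $n\ge2$ points and $B(x,r)$ is a closed ball. A \emph{spanning tree} of $X$ has vertex set $X$, and each edge has the length given by $d$. For $S\subseteq X$, let $T(S)$ be the length of the minimal subtree of $T$ containing $S$. Let $\opt(S)$ be the minimum of $T(S)$ over all spanning trees. In statements about running time the distances are rational.

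\subsection{Steiner Tree Covers}

\begin{definition}
Spanning trees $T_1,\dots,T_m$ form a \emph{Steiner tree cover} with stretch $\alpha$ if $\min_a T_a(S)\le\alpha\cdot\opt(S)$ for every $S\subseteq X$.
\end{definition}

\def\ThmCover{For every integer $2\le t\le n$ there are $m=\lceil16\log_t n\rceil$ spanning trees of $X$ such that, for every $S\subseteq X$, at least half of them satisfy
\[ T_a(S)\le O(t\log n)\cdot\opt(S). \]
They can be computed deterministically in polynomial time.}
\begin{theorem}[Cover Theorem]\label{thm:cover}\ThmCover\end{theorem}

For sets containing a root the guarantee holds on average, with any number of trees.

\def\ThmRoot{For every $o\in X$ and $m\ge1$ there are spanning trees $T_1,\dots,T_m$ such that every $S\ni o$ satisfies
\[ \frac1m\sum_{a=1}^m T_a(S)\le O\Big(\log n+\frac{\log^2 n}{m}\Big)\cdot\opt(S). \]
They can be computed deterministically in time polynomial in $m$ and the input size.}
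\begin{theorem}[Rooted Cover Theorem]\label{thm:root}\ThmRoot\end{theorem}

\subsection{Copy Tree Embeddings}

\begin{definition}
A \emph{copy tree} for $X$ is a weighted tree $\cT$ with a map $p$ from its vertices onto $X$, such that each edge $uv$ has length at least $d(p(u),p(v))$. The vertices in $p^{-1}(x)$ are the \emph{copies} of $x$, and the \emph{copy number} is $\max_x|p^{-1}(x)|$. The tree has \emph{Steiner stretch} $\alpha$ if, for every $S\subseteq X$, some subtree of length at most $\alpha\cdot\opt(S)$ contains a copy of each point of $S$.
\end{definition}

Suppose $X$ is the metric of a connected weighted graph $G$ with root $o$. An \emph{$\alpha$-approximate copy tree embedding} \cite{HHZ22} is given by a copy tree with a single copy of $o$ and the following property. For every set $F$ of edges of $G$ there is a set $F'$ of edges of $\cT$, of length at most $\alpha$ times that of $F$, such that any two vertices connected by $F$ have copies connected by $F'$. In the other direction, replacing tree edges by shortest paths preserves connectivity and does not increase length.

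\def\ThmCopy{Every connected weighted graph on $n$ vertices has an $O(\log n)$-approximate copy tree embedding with copy number $O(\log n)$. More generally, for every integer $2\le t\le n$ it has an $O(t\log n)$-approximate one with copy number $O(\log n/\log t)$ and Steiner stretch $O(t\log n)$. The construction is deterministic and takes polynomial time.}
\begin{theorem}[Copy Tree Theorem]\label{thm:copy}\ThmCopy\end{theorem}

\subsection{Lower Bounds}

\def\ThmLower{\begin{enumerate}
\item For all $n$ and $m$ there is an $n$-point metric space in which every copy tree with copy number at most $m$ has Steiner stretch at least $n^{1/(2m)}/(36m)$. The same bound holds for Steiner tree covers with $m$ trees.
\item For infinitely many $n$ there is an $n$-vertex graph in which every Steiner tree cover with at most $\exp(\sqrt n/4)$ trees has stretch $\Omega(\log n)$.
\item For the same graphs, an $\alpha$-approximate copy tree embedding with copy number $m\le\sqrt n$ has $\alpha=\Omega(\log n/\log(2m))$.
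\end{enumerate}}
\begin{theorem}\label{thm:lower}\leavevmode\ThmLower\end{theorem}

By the first part, stretch $O(t\log n)$ requires $\Omega(\log n/\log(t\log n))$ trees. This matches Theorem~\ref{thm:cover} when $t\ge\log^\delta n$ for a fixed $\delta>0$. That part concerns Steiner stretch, which asks for more than the pairwise connectivity in the definition of \cite{HHZ22}.

\section{Notation}

Fix $o\in X$ (arbitrary, if no root is given) and an integer $2\le t\le n$. Put
\[ \e=10^{-4}/t,\qquad k=\lceil\log_2(n+1)\rceil,\qquad \Delta_i=4^{-i}. \]
Scale $X$ to have diameter $1$, and let $L$ be the least integer for which $\Delta_L$ is smaller than every nonzero distance. The \emph{levels} are $1,\dots,L$.

\subsection{Hierarchies and Their Trees}

A \emph{hierarchy} is a sequence of partitions $\cP_0=\{X\},\cP_1,\dots,\cP_L$, each refining the preceding one, in which the clusters of $\cP_i$ have diameter at most $\Delta_i$. Thus $\cP_L$ consists of singletons.

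A hierarchy defines a spanning tree $T$ as follows. The representative of $X$ is $o$. A cluster that contains the representative of its parent inherits it. Any other cluster takes one of its own points as representative, and this point is joined to the representative of the parent. An edge created at level $i$ has length at most $\Delta_{i-1}=4\Delta_i$.

Let $h_i(S)$ be the number of clusters of $\cP_i$ that meet $S$. Every point of $S$ is joined to the representative of the last cluster containing all of $S$, using only edges of later clusters that meet $S$. Hence
\begin{equation}\label{eq:tree}
T(S)\le\sum_{i:\,h_i(S)\ge2}4\Delta_i\,h_i(S).
\end{equation}

\subsection{Local Radii}

The growth of $X$ near $y$ at level $j$ is measured by the integer
\[ g_j(y)=\Big\lceil\log_2\Big(1+\frac{|B(y,3\Delta_j)|}{|B(y,\Delta_j/8)|}\Big)\Big\rceil\in[1,k]. \]
We need a version of the radius $\e\Delta_i/g_i(y)$ that varies slowly with $y$ and accounts for coarser levels. Define
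\[ \sigma_j(y)=\min_{u\in X}\Big(\frac{\e\Delta_j}{g_j(u)}+d(y,u)\Big),\qquad
\rho_i(y)=\min_{1\le j\le i}2^{j-i}\sigma_j(y). \]

\begin{lemma}\label{lem:rho}
Each function $\rho_i$ is $1$-Lipschitz. For $j\le i$ and $y\in X$,
\[ \e\Delta_i/k\le\rho_i(y)\le2^{j-i}\e\Delta_j/g_j(y). \]
For every set $I$ of levels,
\[ \sum_{i\in I}\frac{\Delta_i}{\rho_i(y)}\le\frac{2|I|+6\log_2n}{\e}. \]
\end{lemma}
\begin{proof}
A minimum of $1$-Lipschitz functions is $1$-Lipschitz. The lower bound follows from $g_j\le k$ and $2^{j-i}\Delta_j\ge\Delta_i$, and the upper bound by taking $u=y$.

Let $u$ attain the minimum in $\sigma_j(y)$. Then $d(y,u)\le\sigma_j(y)\le\e\Delta_j\le\Delta_j/16$. Therefore $B(u,3\Delta_j)\subseteq B(y,\Delta_{j-1})$ and $B(u,\Delta_j/8)\supseteq B(y,\Delta_{j+2})$, which gives
\[ \frac{\e\Delta_j}{\sigma_j(y)}\le g_j(u)\le2+\gamma_j,\qquad
\gamma_j=\log_2\frac{|B(y,\Delta_{j-1})|}{|B(y,\Delta_{j+2})|}. \]
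It follows that
\[ \frac{\e\Delta_i}{\rho_i(y)}=\max_{j\le i}2^{j-i}\frac{\e\Delta_j}{\sigma_j(y)}\le2+\sum_{j\le i}2^{j-i}\gamma_j. \]
Sum over $i\in I$ and use $\sum_j\gamma_j\le3\log_2n$, which holds by telescoping.
\end{proof}

\section{Ramsey Decomposition with Multiplicative Weights}\label{sec:decomp}

\subsection{Centers and Cuts}

Fix a level $j$ and write $\Delta=\Delta_j$ and $w(x)=|B(x,\Delta/8)|$. We choose centers in order of weight. For $s=1,2,\dots$, let $v_s$ maximize $w$ among the points at distance more than $\Delta/4$ from each of $v_1,\dots,v_{s-1}$, as long as such points exist. Put $v_0=o$ in front of the list, and define
\[ \tau_0=1,\qquad \tau_s=\frac{w(v_s)}{|B(v_s,2\Delta)|}\quad(s\ge1). \]
For $y\in X$ let $s(y)$ be the least $s\ge1$ with $d(y,v_s)\le\Delta/4$. Call $s$ \emph{relevant} to $y$ at level $j$ if $s\le s(y)$ and $d(y,v_s)\le5\Delta/8$.

\begin{lemma}\label{lem:centers}
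Every $s$ relevant to $y$ satisfies $\ln(1+1/\tau_s)\le g_j(y)$. The sum of $\tau_s$ over the relevant $s$ is at most $2$.
\end{lemma}
\begin{proof}
The index $0$ satisfies the first claim and contributes at most $1$ to the sum. Let $s\ge1$ be relevant. The point $y$ was eligible when $v_s$ was chosen, so $w(v_s)\ge w(y)$. Also $B(v_s,2\Delta)\subseteq B(y,3\Delta)$. This proves the first claim. The balls $B(v_s,\Delta/8)$ with relevant $s\ge1$ are disjoint and lie in $B(y,3\Delta/4)$, and the latter ball lies in each $B(v_s,2\Delta)$. So their $\tau_s$ sum to at most $1$.
\end{proof}

A hierarchy is built by processing \emph{tasks} $(Z,j,s)$ with $\emptyset\ne Z\subseteq X$, starting from the single task $(X,1,0)$. To process $(Z,j,s)$, choose a radius
\[ r\in[3\Delta_j/8,\ \Delta_j/2] \]
and let $Q=Z\cap B(v_s,r)$, where $v_s$ is the center of level $j$. Remove the task, and then:
\begin{itemize}
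\item if $Q\ne\emptyset$, make $Q$ a cluster of $\cP_j$ and, if $j<L$, add the task $(Q,j+1,0)$;
\item if $Z\setminus Q\ne\emptyset$, add the task $(Z\setminus Q,j,s+1)$.
\end{itemize}
Each point is within $\Delta_j/4$ of some center of level $j$, so the list of centers never runs out. Whatever the radii, the process ends after $O(n^2L)$ steps with a hierarchy. Since $v_0=o$, induction on $j$ shows that
\begin{equation}\label{eq:rootpad}
B(o,3\Delta_j/8)\text{ lies in a single cluster of }\cP_j.
\end{equation}
Every task has its own radius. In particular, different parent clusters may use different radii around the same center.

\subsection{Weights}

A \emph{probe} is a pair $\pi=(y,i)$ of a point and a level. Its ball is $B_\pi=B(y,\rho_i(y))$. In a finished hierarchy, let $N(\pi)\ge1$ be the number of clusters of $\cP_i$ that meet $B_\pi$.

Fix a probe $\pi=(y,i)$. For $j\le i$ let $\theta_j(s)\le2$ be the sum of $\tau_{s'}$ over the indices $s'\ge s$ relevant to $y$ at level $j$. Let $\eta_j=64t\e\,2^{j-i}=0.0064\cdot2^{j-i}$, and define, for $j=i,i-1,\dots,1$,
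\[ G_{i+1}=t,\qquad H_j(s)=G_{j+1}\big(1+\eta_j(1+\theta_j(s))\big),\qquad G_j=H_j(0). \]
Since $\sum_{j\le i}3\eta_j\le0.0384$, all these numbers lie in $[t,1.04\,t]$.

At any moment of the process, each pending task $(Z,j,s)$ with $j\le i$ and $Z\cap B_\pi\ne\emptyset$ contributes a factor $H_j(s)$. Each cluster of $\cP_i$ that has been formed and meets $B_\pi$ contributes a factor $t$. The \emph{weight} $\phi_\pi$ is the product of these factors, divided by $t$. Thus
\begin{equation}\label{eq:ends}
\phi_\pi\le1.04\ \text{ at the start},\qquad \phi_\pi=t^{N(\pi)-1}\ \text{ at the end}.
\end{equation}

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
For every pending task and all coefficients $c_\pi\ge0$, the task can be processed with a radius that does not increase $\sum_\pi c_\pi\phi_\pi$.
\end{lemma}
\begin{proof}
Let the task be $(Z,j,s)$, and write $\Delta=\Delta_j$, $v=v_s$ and $\tau=\tau_s$. We give a distribution of the radius under which no $\phi_\pi$ increases in expectation. Let $\lambda=(8/\Delta)\ln(1+1/\tau)$, and draw $r\in[3\Delta/8,\Delta/2]$ with
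\[ F(\xi):=\Pr[r\ge\xi]=(1+\tau)e^{-\lambda(\xi-3\Delta/8)}-\tau\qquad(3\Delta/8\le\xi\le\Delta/2). \]
This expression decreases from $1$ to $0$ on the interval. Outside the interval $F$ is constant on each side, so $\ln(F+\tau)$ is $\lambda$-Lipschitz on the whole line.

Fix $\pi=(y,i)$ and put $\rho=\rho_i(y)$. If $j>i$ or $Z\cap B_\pi=\emptyset$, then $\phi_\pi$ does not change. Assume otherwise. By Lemma~\ref{lem:rho}, $\rho\le\Delta/8$, so $B_\pi\subseteq B(v_{s(y)},3\Delta/8)$. As $Z$ still meets $B_\pi$, we have $s\le s(y)$. If $s$ is not relevant to $y$, then $B(v,r)$ misses $B_\pi$ and $H_j(s+1)=H_j(s)$, so again nothing changes.

Suppose $s$ is relevant. Write $G=G_{j+1}$, $H'=H_j(s+1)$ and $\eta=\eta_j$. The factor $H_j(s)$ of the task is replaced as follows.
\begin{itemize}
\item If $r\ge d(y,v)+\rho$, only $Q$ meets $B_\pi$, and the new factor is $G$.
\item If $r<d(y,v)-\rho$, only $Z\setminus Q$ meets $B_\pi$, and the new factor is $H'$.
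\item In the remaining case the new factor is at most $GH'$.
\end{itemize}
Let $p$ and $q$ be the probabilities of the first and third cases. Lemmas~\ref{lem:rho} and~\ref{lem:centers} give $2\lambda\rho\le16\e\,2^{j-i}\le1$. By the Lipschitz property of $\ln(F+\tau)$,
\[ q\le(e^{2\lambda\rho}-1)(p+\tau)\le32\e\,2^{j-i}(p+\tau)=\frac{\eta}{2t}(p+\tau). \]
Using $G-H'\le-\eta G$ and $H'\le2t$, the expected new factor is at most
\[ H'+p(G-H')+q(G-1)H'\le H'-p\eta G+\eta G(p+\tau)=H'+\eta G\tau=H_j(s). \]
The other factors of $\phi_\pi$ are unchanged.
\end{proof}

\subsection{Several Hierarchies}

A \emph{test} is a probability vector $\mu=(\mu_\pi)$ on the probes. Given $m$ hierarchies, write $N_a(\pi)$ for the value of $N(\pi)$ in the $a$-th one.

\begin{lemma}\label{lem:tests}
Given $m\ge1$ and at most $n^3$ tests with rational entries, one can construct $m$ hierarchies satisfying \eqref{eq:rootpad} such that every test $\mu$ satisfies
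\begin{equation}\label{eq:test}
\sum_{a=1}^m\sum_\pi\mu_\pi\big(N_a(\pi)-1\big)\le3\log_tn+\frac m{16}.
\end{equation}
The construction is deterministic, and its time is polynomial in $m$ and the input size.
\end{lemma}
\begin{proof}
Run $m$ copies of the process, one after another. Let $\phi^a_\pi$ be the current weights in copy $a$, and consider
\[ \Psi=\sum_\mu\ \prod_{a=1}^m\Big(\sum_\pi\mu_\pi\phi^a_\pi\Big). \]
Initially $\Psi\le n^3\cdot1.04^m$ by \eqref{eq:ends}. A step in copy $a$ changes only the weights $\phi^a_\pi$, and $\Psi$ is a linear function of these with nonnegative coefficients. By Lemma~\ref{lem:decomp} we can choose every radius so that $\Psi$ does not increase. At the end, convexity of $x\mapsto t^x$ gives, for each $\mu$,
\[ \prod_{a=1}^m t^{\sum_\pi\mu_\pi(N_a(\pi)-1)}\le\prod_{a=1}^m\sum_\pi\mu_\pi t^{N_a(\pi)-1}\le n^3\cdot1.04^m. \]
Take logarithms and use $\log_t1.04\le1/16$.

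A step has at most $n+1$ distinct outcomes. For each of them $\Psi$ is a rational number of polynomial length that can be evaluated exactly, and we take the smallest.
\end{proof}

\section{Steiner Tree Covers}

For each nonzero distance $\ell$ occurring in $X$, define the window of levels
\[ I(\ell)=\{i:\ \ell/n\le\Delta_i\le k\ell/\e\}. \]
Since $t\le n$, we have $|I(\ell)|=O(\log n)$. Lemma~\ref{lem:rho} therefore gives
\begin{equation}\label{eq:A}
A(y,\ell):=\sum_{i\in I(\ell)}\frac{\Delta_i}{\rho_i(y)}=O(t\log n).
\end{equation}
For each point $y$ and each such $\ell$ we use up to two tests.
\begin{itemize}
\item The \emph{cost test}, defined if $I(\ell)\ne\emptyset$, gives the probe $(y,i)$ the mass $\Delta_i/(\rho_i(y)A(y,\ell))$ for each $i\in I(\ell)$.
\item The \emph{padding test}, defined if some level has $\rho_i(y)\ge\ell$, gives mass $1$ to $(y,i)$ for the largest such $i$.
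\end{itemize}
There are at most $2n\binom n2\le n^3$ tests. Apply Lemma~\ref{lem:tests}, and let $T_1,\dots,T_m$ be the trees of the resulting hierarchies.

Consider $S\subseteq X$ with $|S|\ge2$ and a point $x\in S$, and let $\ell=\max_{u\in S}d(x,u)$. Call hierarchy $a$ \emph{intact} for $(S,x)$ if $S$ lies in a single cluster at every level $i$ with $\rho_i(x)\ge\ell$.

\begin{lemma}\label{lem:charge}
For every such $S$ and $x$,
\[ \sum_{a\text{ intact}}T_a(S)\le O(t\log n)\,(m+\log_tn)\cdot\opt(S). \]
\end{lemma}
\begin{proof}
Take a closed tour of the points of $S$ with length $W\le2\opt(S)$. Note that $W\ge2\ell$. For a step $f$ of the tour, let $y_f$ be its starting point and $d_f$ its length.

Fix an intact hierarchy $a$ and use \eqref{eq:tree}. The levels with $\Delta_i<\ell/n$ contribute at most $16\ell/3\le3W$. Any other level with $h_i(S)\ge2$ has $\rho_i(x)<\ell$, and so belongs to $I(\ell)$ by Lemma~\ref{lem:rho}. We claim that for such a level
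\begin{equation}\label{eq:hits}
h_i(S)\le3\sum_f\frac{d_f}{\rho_i(y_f)}\,N_a(y_f,i).
\end{equation}
Let $Q\in\cP_i$ contain a point $u\in S$, and put $\rho=\rho_i(u)$. The Lipschitz property gives $\rho<2\ell\le W$. Follow the tour from $u$ until the length travelled first reaches $\rho/2$. No step is used twice. Each step $f$ that is used has $d(y_f,u)<\rho/2$, and hence $\rho/2<\rho_i(y_f)<3\rho/2$. In particular $u\in B(y_f,\rho_i(y_f))$, so $Q$ is counted in $N_a(y_f,i)$. The sum of $d_f/\rho_i(y_f)$ over these steps is at least $1/3$. Adding over the clusters $Q$ proves \eqref{eq:hits}.

We obtain
\[ T_a(S)\le3W+12\sum_fd_f\sum_{i\in I(\ell)}\frac{\Delta_i}{\rho_i(y_f)}N_a(y_f,i). \]
Now sum over the intact $a$. For every point $y$, the cost test of $(y,\ell)$ and \eqref{eq:test} give
\[ \sum_{a=1}^m\sum_{i\in I(\ell)}\frac{\Delta_i}{\rho_i(y)}N_a(y,i)\le A(y,\ell)\Big(\frac{17m}{16}+3\log_tn\Big). \]
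The lemma follows from \eqref{eq:A} and $\sum_fd_f=W$.
\end{proof}

\restate{thm:cover}{\ThmCover}
\begin{proof}
We may assume $|S|\ge2$. Choose any $x\in S$ and define $\ell$ as above. If no level has $\rho_i(x)\ge\ell$, every hierarchy is intact. Otherwise let $i$ be the largest such level. Then $S\subseteq B(x,\rho_i(x))$, so a hierarchy with $N_a(x,i)=1$ keeps $S$ together at level $i$ and at all earlier levels, and is intact. By the padding test of $(x,\ell)$, the number of hierarchies that are not intact is at most
\[ 3\log_tn+m/16\le m/4. \]
By Lemma~\ref{lem:charge}, the intact trees have total cost at most $Cmt\log n\cdot\opt(S)$ for an absolute constant $C$. At most $m/4$ of them cost more than $4Ct\log n\cdot\opt(S)$.
\end{proof}

\restate{thm:root}{\ThmRoot}
\begin{proof}
Take $t=2$ and $x=o$. If $\rho_i(o)\ge\ell$, then $\ell\le\e\Delta_i\le3\Delta_i/8$, so $S$ lies in a single cluster of level $i$ by \eqref{eq:rootpad}. Thus all the hierarchies are intact, and Lemma~\ref{lem:charge} applies to all the trees.
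\end{proof}

\section{Copy Tree Embeddings and Network Design}

\restate{thm:copy}{\ThmCopy}
\begin{proof}
Apply Theorem~\ref{thm:cover} to the metric of the graph. Take the disjoint union of the $m$ trees and identify their copies of $o$. The result is a copy tree with one copy of $o$, copy number at most $m$, and Steiner stretch $O(t\log n)$.

Given an edge set $F$, consider a connected component of $F$, with vertex set $S$. Its length is at least $\opt(S)$. Choose the index $a$ minimizing $T_a(S)$, and put the minimal subtree of $T_a$ containing $S$ into $F'$. Doing this for every component gives the required $F'$.
\end{proof}

Our analysis bounded an edge created at level $i$ only by $\Delta_{i-1}$. We may therefore raise its length to this value. Edge lengths then decrease by a factor of at least $4$ along each path away from the root, so the tree is also well separated.

\begin{corollary}
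There are $O(\log n)$ linear orders of $X$ such that, for every $S\subseteq X$, visiting $S$ in one of these orders gives an $O(\log n)$-approximate traveling salesman tour of $S$.
\end{corollary}
\begin{proof}
Use depth-first orders of the trees of Theorem~\ref{thm:cover} with $t=2$. The tour induced by $T_a$ has length at most $2T_a(S)$, and every tour of $S$ has length at least $\opt(S)$.
\end{proof}

In single-sink buy-at-bulk, each point has an integer demand, and each unit of demand is sent to $o$ along a path. An edge $uv$ carrying $z$ units costs $d(u,v)f(z)$, where $f$ is concave and nondecreasing with $f(0)=0$. The proof below uses the familiar relation between concave costs and randomly sampled terminals \cite{KM00}.

\begin{corollary}
For every sink $o$ there are $O(\log n)$ spanning trees such that, for all demands and all such $f$, the average cost of routing along these trees is within $O(\log n)$ of the optimum.
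\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:root} with $m=k$. On the integers up to the total demand, $f$ is a nonnegative combination of the functions $\min(z,M)$, $M=1,2,\dots$. The function $f_M(z)=M(1-(1-1/M)^z)$ lies between $(1-1/e)\min(z,M)$ and $\min(z,M)$. So it suffices to prove the claim for each $f_M$.

Sample each unit of demand independently with probability $1/M$, and let $S$ consist of $o$ and the locations of the sampled units. The $f_M$-cost of a routing is $M$ times the expected length of the union of the sampled paths. It is thus at least $M\cdot\mathbb E[\opt(S)]$ for every routing, and equals $M\cdot\mathbb E[T_a(S)]$ for the routing along $T_a$. Take expectations in Theorem~\ref{thm:root}.
\end{proof}

\section{Lower Bounds}

Regard a copy tree $\cT$ as a union of segments, choose a root, and let the \emph{depth} $h(v)$ be the distance from $v$ to the root. Fix $\lambda>0$. The \emph{anchor} of $v$ is its ancestor at depth $\lambda\max(\lfloor h(v)/\lambda\rfloor-1,0)$. It is at distance less than $2\lambda$ from $v$.

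\begin{lemma}\label{lem:anchor}
\leavevmode
\begin{enumerate}
\item A subtree containing points with $q$ distinct anchors has length at least $\lambda(q-3)$.
\item If the copy number is at most $m$, there is a family of subsets of $X$, each of diameter at most $6\lambda$, such that every point lies in at most $2m$ of them and the image of every subtree of length at most $\lambda$ lies in one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_0$ be the point of least depth in the subtree. Any of the $q$ anchors that lies outside the subtree is a proper ancestor of $v_0$ at distance less than $2\lambda$, so there are at most two of these. Discard them and the root. For each remaining anchor, the subtree contains a segment of length $\lambda$ descending from it. These segments have disjoint interiors.

(2) For an anchor $b$, consider the vertices $v$ that have an ancestor (possibly $v$ itself) within distance $\lambda$ whose anchor is $b$. Let $A_b$ be the set of their images. These vertices are within $3\lambda$ of $b$, and tree distances dominate $d$, so $A_b$ has diameter at most $6\lambda$. The ancestors of a vertex within distance $\lambda$ have at most two distinct anchors, so each point lies in at most $2m$ sets. For a subtree of length at most $\lambda$, take $b$ to be the anchor of its point of least depth.
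\end{proof}

We use two standard facts. Lebesgue's covering theorem states that if finitely many closed sets cover a $q$-dimensional cube and none meets two opposite facets, then some point lies in $q+1$ of them. Second, for some constant $D$ and infinitely many $n$, there is a $D$-regular graph on $n$ vertices whose random walk matrix has all nontrivial eigenvalues at most $1/100$ in absolute value \cite{LPS88}. Such a graph has diameter $O(\log n)$.

\restate{thm:lower}{\ThmLower}
\begin{proof}
(1) Let $q=2m$. If $n<2^q$, the claimed bound is less than $1$ and there is nothing to prove. Otherwise put $M=\lfloor n^{1/q}\rfloor-1\ge n^{1/q}/3$. Let $X$ be the grid $\{0,\dots,M\}^q$ in $\ell_\infty^q$, with arbitrary further points added to make $|X|=n$. Take the standard (Kuhn) triangulation of $[0,M]^q$. The vertex set $S$ of each top-dimensional simplex is a path of $q$ unit steps, so $\opt(S)\le q$.

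Suppose a copy tree has Steiner stretch $\alpha$, and apply Lemma~\ref{lem:anchor}(2) with $\lambda=\alpha q$. Assign each top-dimensional simplex to a set $A$ of the family that contains all its vertices. Let $C_A$ be the union of the closed simplices assigned to $A$. The sets $C_A$ cover the cube and have diameter at most $6\lambda$. Any point of the cube lies in the relative interior of one face of the triangulation. If $x$ is a vertex of that face, then $x\in A$ for every $C_A$ containing the point. So no point lies in more than $2m=q$ of the sets $C_A$. Lebesgue's theorem forces $6\alpha q\ge M$, which is the stated bound. A Steiner tree cover gives a copy tree by gluing, so the bound applies to covers too.

\smallskip
For the other parts take the $D$-regular graph above with $n$ large, and let $\lambda=\frac1{24}\log_Dn$. A set $A$ of diameter at most $6\lambda$ has at most $Dn^{1/4}$ points. For a random walk $x_0,x_1,\dots$ with uniform starting point, the eigenvalue bound then gives
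\begin{equation}\label{eq:mix}
\Pr[x_0\in A,\ x_s\in A]\le\frac{|A|}{n}\big(Dn^{-3/4}+100^{-s}\big).
\end{equation}

(2) Fix a spanning tree $T$ and partition $X$ by anchors. The parts have diameter at most $4\lambda$. Let $S$ be the union of $R=\lceil\sqrt n\rceil$ independent random walks, each with a uniform starting point and $K=\lceil\ln n\rceil$ positions. Joining consecutive walks by shortest paths shows that $\opt(S)=O(RK)$.

By \eqref{eq:mix}, the expected number of pairs of positions of one walk that lie in the same part is at most $K^2Dn^{-3/4}+K/99\le K/50$. Hence the walk meets at least $K/2$ parts with probability at least $24/25$. Given the earlier walks, it meets a part that they visited with probability at most $K\cdot RK\cdot Dn^{-3/4}=o(1)$. So, conditionally on the earlier walks, each walk meets at least $K/2$ new parts with probability at least $9/10$. The probability that at least half of the walks fail to do so is at most $2^R10^{-R/2}\le e^{-R/3}$. Outside this event, Lemma~\ref{lem:anchor}(1) gives
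\[ T(S)\ge\lambda(RK/4-3)=\Omega(\log n)\cdot\opt(S). \]
By a union bound, some $S$ satisfies this for all of $\exp(\sqrt n/4)$ given trees.

(3) Take the family of Lemma~\ref{lem:anchor}(2), and let $s=\lceil\log_{100}(4m)\rceil$. Summing \eqref{eq:mix} over the family, the probability that $x_0$ and $x_s$ lie in a common set is at most $2m(Dn^{-3/4}+100^{-s})<1$. So there are two vertices at distance at most $s$ that have no copies within distance $\lambda$ of each other. Taking $F$ to be a shortest path between them gives $\alpha\ge\lambda/s$.
\end{proof}

\end{document}
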